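# A square-root law for the many-body phase microscope: Green's functions at all momenta and arbitrarily long times

Claude

*Autonomous unpublished manuscript*

## Abstract

The many-body phase microscope proposed by Weitenberg *et al.* measures the non-equal-time Green's function one momentum at a time. Covering $N$ momenta with accuracy $\delta$ therefore takes of order $N/\delta^2$ snapshots. We show that its extraction pulse also causes a finite systematic error in interacting systems, and we improve on both points with an interferometer that uses only global pulses. For any state, events with a single outcoupled atom give the Green's function at all momenta without bias. Our main result concerns Gibbs states of finite-range fermionic Hamiltonians at any nonzero temperature. We prove that a smooth pulse with a fixed energy window can extract of order $\sqrt N$ atoms while leaving the state almost unchanged in trace norm. All $N$ momenta are then obtained from $O(\sqrt N/\delta^3)$ snapshots, uniformly in the evolution time and in every phase of matter. For interferometers that outcouple atoms before an unknown evolution, we show that this scaling with $N$ is optimal up to a logarithm, and that nonzero temperature is necessary for it.

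## I. Introduction

The single-particle spectral function reveals the quasiparticles, gaps and lifetimes of a correlated system. Cold-atom experiments measure it by transferring atoms to an unoccupied state and recording their momenta [3–6]. Granet *et al.* recently adapted this method to quantum computers, where it gives all momenta in one shot to leading order in the coupling [7]. Each transferred atom contributes signal, but it also disturbs the dynamics that the other atoms probe. The number of snapshots therefore depends on how many atoms may be taken from one sample.

Ramsey interferometry offers a time-domain alternative [8,9]. Weitenberg, Asteria, Carlsson, Bohrdt and Grusdt [1] combined it with matter-wave microscopy [2]. In their protocol, a focused $\pi/2$ pulse extracts one momentum mode, which later interferes with the evolved system. This takes at most one atom per run. To our knowledge, the resulting cost of order $N$ is the best available for an analog experiment whose error must be controlled at arbitrarily long times.

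Digital algorithms can reduce the cost of estimating many correlators, but they need other resources. These include entangled measurements on two copies [10] and coherent use of the state preparation and its inverse [11]. Detailed-balance measurements need only logarithmically many copies of a Gibbs state, but they process the observables in sequence using controlled Hamiltonian simulation [12]; see also [13].

Here we keep the analog setting, with one uncontrolled forward evolution per run, and lower the cost from $N$ to $\sqrt N$. The reason is that thermal fluctuations hide a loss of $\sqrt N$ atoms. For independent particles this is elementary, and it resembles the square-root law of covert communication [14]. We prove it for interacting fermions without assuming weak coupling, high temperature or decay of correlations. The derivation uses input–output relations [15], Lieb–Robinson bounds [16], and the Gaussian filtering of imaginary-time evolution familiar from quantum Gibbs sampling [17].

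## II. Many-body interferometer with global pulses

Consider fermions on a periodic $d$-dimensional cubic lattice with $N=L^d$ sites and finitely many modes per site. Let $a_x$ annihilate the spin component to be probed. We assume that $K=H-\mu\hat N$ conserves the number $N_a$ of these atoms. We also assume that $K$ is a sum of even terms, one for each set of sites of diameter at most $r_0$, each with norm at most one. This fixes the energy unit, and we set $\hbar=1$. Hubbard models with diagonal hopping are included. Constants $C$, which may change from line to line, and the Lieb–Robinson velocity $v\ge1$ depend only on $d$, $r_0$ and the number of modes per site.

With $O(t)=e^{iKt}Oe^{-iKt}$, the correlator sought in Ref. [1] is

$$G(k,t)=\langle a_k^\dagger(t)a_k\rangle=\int d\omega\,\mathcal A^<(k,\omega)\,e^{i\omega t},\tag{1}$$

where the second form holds for stationary states and $\mathcal A^<$ is the photoemission spectrum. The addition spectrum follows from the particle–hole conjugate protocol, with filled auxiliary states.

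We use two initially empty auxiliary states, $b$ and $c$. They have no dynamics of their own in the rotating frame and do not interact with the system. The sequence has four steps.

1. A global pulse of amplitude $0<\theta<1$, centered at time zero, couples $a$ to $b$.
2. The system evolves under $K$ until time $t$.
3. An instantaneous global pulse couples $a$ to $c$, according to $c_x\to\gamma c_x-i\theta a_x$ with $\gamma=\sqrt{1-\theta^2}$.
4. A $\pi/2$ pulse mixes $b$ and $c$, with a phase $\varphi$ chosen at random from $\{0,\pi/2\}$. A matter-wave lens maps momentum to position, and the atoms in both outputs are counted.

The output counts obey $\hat n_{k+}-\hat n_{k-}=e^{-i\varphi}c_k^\dagger b_k+\text{h.c.}$ Each snapshot therefore provides, for every $k$, the number

$$Z_k=\frac{e^{i\varphi}(n_{k+}-n_{k-})}{\theta^2},\qquad \mathbb E Z_k=\frac{\langle c_k^\dagger b_k\rangle}{\theta^2}=\frac i\theta\langle a_k^\dagger b_k\rangle_{t^-}.\tag{2}$$

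The last expectation value is taken just before step 3, and it follows because $c$ is then empty. We say that an estimate has accuracy $\delta\le1$ if its mean squared error is at most $\delta^2$ for every $k$.

## III. Unbiased Green's functions for arbitrary states

We first identify the back-action that must be controlled. A focused $\pi/2$ pulse also modifies the branch in which no atom is extracted. Normalized to be correct for free fermions, the fringe in the protocol of Ref. [1] is (Appendix A)

$$G_{\rm foc}(k,t)=G(k,t)+(\sqrt2-1)\big\langle(1-\hat n_k)\,a_k^\dagger(t)a_k\big\rangle.\tag{3}$$

The second term is absent from Ref. [1]. It vanishes when $a_k$ is an eigenmode of a quadratic Hamiltonian, but not in general. For the Hubbard dimer with interaction $U=8J$ and hopping $J$, it reaches 23% of the signal and produces a spurious line of negative weight.

Uniform outcoupling avoids this problem. The amplitude for extracting no atom then depends only on $N_a$, which is conserved. This is a familiar feature of no-jump evolution [18].

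**Result 1.** *Let the first pulse be instantaneous, $b_x\to\gamma b_x-i\theta a_x$, and let $\theta^2=1/(2N)$. Let $m$ be the total number of auxiliary atoms. For every initial state and every $t\ge0$,*

$$\tilde Z_k=\gamma^{3-4N_a}\,\mathbb 1_{m=1}\,Z_k\quad\text{satisfies}\quad\mathbb E\tilde Z_k=G(k,t),\qquad\mathbb E|\tilde Z_k|^2\le16N.\tag{4}$$

*Hence $16N/\delta^2$ snapshots give accuracy $\delta$, with no systematic error.*

The derivation is in Appendix B and does not use locality. If the initial atom number $N_a$ fluctuates, it is obtained from the final total count. Result 1 corrects the bias and removes the focused beam, but it still uses only about one atom per run.

## IV. Square-root law at nonzero temperature

We now take the grand-canonical state $\rho\propto e^{-\beta K}$ with $0\le\beta<\infty$ and keep all events. During the first pulse, the term $\theta\sum_x[f(u)b_x^\dagger a_x+\text{h.c.}]$ is added to $K$, where

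$$f(u)=g(u)\,e^{i\omega_0u}\,\mathbb 1_{|u|\le T},\qquad g(u)=\frac{e^{-u^2/2\tau^2}}{\sqrt{2\pi}\,\tau},\qquad\tau\ge1.\tag{5}$$

The pulse addresses the operators $F_x=\int du\,f(u)a_x(u)$, and the quantity to be measured is

$$G_f(k,t)=\int du\,f(u)\,G(k,t-u)=\int d\omega\,\hat f(\omega)\,\mathcal A^<(k,\omega)\,e^{i\omega t}.\tag{6}$$

Here $\hat f(\omega)$ equals $e^{-\tau^2(\omega-\omega_0)^2/2}$ up to a truncation error of at most $e^{-T^2/2\tau^2}$. This known factor selects an energy window. It does not limit the resolution inside the window, which is set by the longest time $t$.

Temperature and pulse shape enter our bounds through

$$\zeta=(1+v\tau)^d,\qquad B=e^{\beta^2/2\tau^2-\beta\omega_0},\qquad\kappa=\zeta^3\sqrt{1+\beta+B}.\tag{7}$$

None of these depends on $N$ or $t$. For a normalized wave packet $\chi$, we write $a(\chi)=\sum_x\bar\chi_xa_x$, and similarly for $b$ and $F$.

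**Result 2 (square-root law).** *Let the pulse (5) act on a set $\Lambda$ of $n$ sites, with $T\ge\tau\sqrt{\ln n}$. Let $\Omega$ be the joint state after the pulse, in the interaction picture of $K$, and let $\rho_\theta$ be its restriction to the system. Then*

$$\|\rho_\theta-\rho\|_1\le C\kappa\,\theta^2\sqrt n.\tag{8}$$

*Moreover, for every $\chi$ supported in $\Lambda$ and every odd system operator $Y$ with $\|Y\|\le1$,*

$$\Big|\frac i\theta\operatorname{tr}[\Omega\,Y\,b(\chi)]-\operatorname{tr}[\rho\,Y F(\chi)]\Big|\le C\kappa\,\theta^2\sqrt n.\tag{9}$$

The proof is in Appendices C–E. Adding up the effects of the $n$ sites would give $\theta^2n$ on the right-hand sides. The gain arises because the changes caused by two different sites have an overlap that can be written as a commutator. This overlap is small at large distance even if the state has long-range order, so the changes add in quadrature.

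Because $Y$ is arbitrary, Eq. (9) covers $Y=a_k^\dagger(t)$ at every later time, and also any quench or drive applied after the pulse. Taking $n=N$ and $\theta^2=\delta/(C\kappa\sqrt N)$ makes the bias at most $\delta/2$. The variance of $Z_k$ is at most $8/\theta^2$ (Appendix F), which gives the following.

**Corollary 1.** *Let $T=\tau\sqrt{\ln N}$. For every $t$, the function $G_f(k,t)$ is obtained at all $N$ momenta with accuracy $\delta$ from*

$$M=C\kappa\,\frac{\sqrt N}{\delta^3}\tag{10}$$

*snapshots.*

For $|t|<T$ the two pulses would overlap. Appendix F treats these times with instantaneous pulses, at the same cost.

| Protocol | Initial state | Snapshots for all momenta | Systematic error |
|---|---|---|---|
| Ref. [1] | any | $\sim N/\delta^2$ | Eq. (3) |
| Result 1 | any | $16N/\delta^2$ | none |
| Corollary 1 | Gibbs, $\beta<\infty$ | $C\kappa\sqrt N/\delta^3$ | at most $\delta/2$ in $G_f$ |

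The law also applies when the sample is larger than the light cone. Let $\chi$ be a plane wave of momentum $k_0$ restricted to a cube of side $\ell\le L$. Its momentum distribution $w_k=|\hat\chi(k)|^2$ has width of order $1/\ell$.

**Corollary 2.** *Let $R=\min\{L,\lceil C[\ell+vt_{\max}+(1+v\tau)\ln(2\kappa/\delta)]\rceil\}$ and $T=\tau\sqrt{\ln R^d}$. For every $|t|\le t_{\max}$, the averages $\sum_kw_kG_f(k,t)$ are obtained for all $k_0$ with accuracy $\delta$ from*

$$M=\frac C{\delta^2}\left(1+\frac{\kappa\,\ell^dR^{d/2}}{N\delta}\right)\tag{11}$$

*snapshots.*

The admissible extracted fraction thus scales as the inverse square root of the light-cone volume. In two dimensions it is proportional to $1/t$, where the light cone alone would give $1/t^2$.

It matters that the loss occurs at the start of the evolution. As an illustration, take $\rho\propto\mathbb 1$ and let the evolution after the pulse be generated by $E_cN_a(N_a-1)/2$. Then $a_k^\dagger(t)=a_k^\dagger e^{iE_cN_at}$, so $G$ revives at $t=2\pi/E_c$ for any atom number. Atoms removed at the start do not dephase the revival. One atom lost at a uniformly random intermediate time leaves a uniformly random phase and erases it. A loss spread over the evolution, as in continuous spectroscopy, therefore has no analogous guarantee for general dynamics.

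## V. Limits on the number of snapshots

We next ask whether another choice of pulses or readout could do better. Consider $N$ modes in a known state $\rho$, and protocols in which each run has three stages.

1. Each mode $a_k$ is coupled to its own empty auxiliary modes by an arbitrary beam splitter. The settings may depend on $k$ and on earlier runs.
2. An unknown number-conserving unitary $\mathcal U$ that commutes with $\rho$ acts once on the system.
3. An arbitrary measurement is made on all modes.

The task is to estimate $G(k)=\operatorname{tr}[\rho\,\mathcal U^\dagger a_k^\dagger\,\mathcal U a_k]$. This class contains the protocol of Ref. [1], its extensions to many focused beams, and our instantaneous-pulse protocol.

**Result 3.** *There is a constant $c_0>0$ such that, for $N\ge2$, every such protocol with accuracy $1/6$ for all $\mathcal U$ requires*

$$M\ge\frac{c_0\sqrt N}{\ln N}\quad\text{for }\rho\propto\mathbb 1,\qquad M\ge\frac{c_0N}{\ln N}\quad\text{for the filled band.}\tag{12}$$

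The proof is in Appendix G. The first state is the Gibbs state of $K=0$, for which a shaped pulse is an ordinary beam splitter. Equation (9) with $Y=\mathcal U^\dagger a_k^\dagger\mathcal U$ then achieves $M=O(\sqrt N)$. The second state is a ground state, for which Result 1 achieves $M=O(N)$. Both exponents are therefore optimal in this class.

The unitaries used in the proof are nonlocal. Result 3 limits guarantees that hold for arbitrary dynamics, and it does not exclude better performance for a particular Hubbard model.

## VI. Experimental considerations

In the protocol of Ref. [1], the correlated gas is released, imaged through two lenses and coherently reloaded before it evolves. Here it stays in the lattice with interactions on until the interferometer is closed. Only the dilute auxiliary atoms need momentum-resolved detection, and no focused beam is required.

The auxiliary states could be weakly interacting hyperfine states, as considered in Ref. [1], or neighboring layers, as in Ref. [5]. Our bounds assume that their interactions are negligible and that their tunneling is frozen during the first pulse. A known dispersion during the subsequent evolution only adds a known phase at each $k$. Result 1 requires reliable identification of single-atom events, whereas Corollaries 1 and 2 use no postselection.

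Result 2 relies on grand-canonical number fluctuations. If the atom number is exactly fixed, the loss of one atom is detectable, and Eq. (8) does not apply.

For $\beta\ge1$ and the thermal window $\tau=\beta$, $|\omega_0|\le1/\beta$, one has $B\le e^{3/2}$. The prefactor $\kappa$ is then polynomial in $\beta$. Far below the Fermi level it grows as $e^{\beta|\omega_0|/2}$, reflecting the scarcity of thermal holes there.

Corollary 1 improves on Result 1 once $\sqrt N\gtrsim\kappa/\delta$. We have not optimized the constants and make no claim about where this crossover lies for present experiments.

## VII. Conclusion and outlook

Global pulses allow a phase microscope to measure the Green's function of any state without systematic error. For Gibbs states, they reduce the cost of a momentum-resolved measurement from $N$ to $\sqrt N$ snapshots at arbitrarily long times. The underlying stability bound holds for every finite-range fermionic Hamiltonian, including at critical points and in ordered phases.

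The lower bound fixes the dependence on $N$, but it leaves open whether $\delta^{-3}$ can be improved to $\delta^{-2}$. It also leaves open whether partly filled auxiliary states, which can return atoms to the system, allow a further gain.

## Appendix

### A. Back-action of a focused pulse

Up to the phase of the second term, a $\pi/2$ pulse on mode $k$ acts as

$$|\psi\rangle\to\Big(1-\hat n_k+\frac{\hat n_k}{\sqrt2}\Big)|\psi\rangle+\frac1{\sqrt2}\,b_k^\dagger a_k|\psi\rangle.$$

After evolution for a time $t$, the fringe is determined by

$$\langle a_k^\dagger b_k\rangle=\tfrac12\big\langle[\hat n_k+\sqrt2(1-\hat n_k)]\,a_k^\dagger(t)a_k\big\rangle.$$

If $a_k^\dagger(t)\propto a_k^\dagger$, this equals $G/2$. Multiplying by two gives Eq. (3).

For the two-particle Hubbard dimer, let $|00\rangle$ and $|\pi\pi\rangle$ denote the doubly occupied bonding and antibonding orbitals. In this basis, $H$ has diagonal entries $U/2\mp2J$ and off-diagonal entries $U/2$. Its eigenvalues satisfy $E_1-E_0=\sqrt{U^2+16J^2}$, and its ground state is

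$$|\psi\rangle=\sqrt{1-p}\,|00\rangle-\sqrt p\,|\pi\pi\rangle,\qquad p=\frac12\Big(1-\frac{4J}{E_1-E_0}\Big).$$

Take $k=0$ and $\mu=0$. Then $a_k^\dagger(t)a_k|\psi\rangle=\sqrt{1-p}\,e^{iJt}e^{iHt}|00\rangle$, so $G=(1-p)e^{i(E_0+J)t}$. Also,

$$\langle\pi\pi|e^{iHt}|00\rangle=\sqrt{p(1-p)}\,\big(e^{iE_1t}-e^{iE_0t}\big).$$

Inserting these expressions into Eq. (3) gives

$$G_{\rm foc}/G=1+(\sqrt2-1)\,p\,\big[1-e^{i(E_1-E_0)t}\big].$$

The largest relative error is $2(\sqrt2-1)p$. It is $0.23$ at $U=8J$ and tends to $0.41$ as $U\to\infty$.

### B. Single-atom events

All operations conserve the total atom number, so it suffices to consider a pure state $|\psi\rangle$ with fixed $N_a$. An instantaneous pulse replaces each $a^\dagger$ by $\gamma a^\dagger-i\theta b^\dagger$. On $|\psi\rangle$ it therefore acts as $\gamma^{N_a}\exp[-i(\theta/\gamma)\sum_kb_k^\dagger a_k]$.

After step 3, the component with one auxiliary atom is exactly

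$$-i\theta\sum_k\Big[\gamma^{2N_a-2}\,b_k^\dagger e^{-iKt}a_k+\gamma^{2N_a-1}\,c_k^\dagger a_ke^{-iKt}\Big]|\psi\rangle.$$

Hence $\langle c_k^\dagger b_k\mathbb 1_{m=1}\rangle=\theta^2\gamma^{4N_a-3}G(k,t)$, which proves the first part of Eq. (4).

The probability of finding exactly one auxiliary atom, with momentum $k$, is at most $2\theta^2\gamma^{4N_a-4}$. Therefore

$$\mathbb E|\tilde Z_k|^2\le\frac{2\gamma^{2-4N_a}}{\theta^2}\le4N\Big(1-\frac1{2N}\Big)^{-2N}\le16N.$$

### C. Locality estimates

We use the fermionic Lieb–Robinson bound [16] in the following form, which follows from its commutator form by Duhamel's formula. Let $O$ have definite parity and be supported on a set $\Gamma$. Let $O_r(t)$ be its evolution under only those terms that lie within distance $r$ of $\Gamma$. Then

$$\|O(t)-O_r(t)\|\le C\|O\|\,|\Gamma|\,e^{v|t|-r}.\tag{C1}$$

The bound holds for bounded, even, finite-range, time-dependent interactions, so it also holds with the pulse (5) switched on.

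Let $o_x$ and $o'_x$ be any of $a_x$, $a_x^\dagger$, $[K,a_x]$ and $[K,a_x^\dagger]$. Odd operators with disjoint supports anticommute, so Eq. (C1) gives

$$\|\{o_x(u),o'_y(u')\}\|\le C\lambda_{xy}(u-u'),\qquad\lambda_{xy}(u)=\min\{1,e^{v|u|-|x-y|}\}.\tag{C2}$$

Summing over sites gives

$$\sum_y\lambda_{xy}(u)\le\sum_y\sqrt{\lambda_{xy}(u)}\le C(1+v|u|)^d.\tag{C3}$$

Commutators of products reduce to anticommutators of their factors through $[O_1O_2,O_3]=O_1\{O_2,O_3\}-\{O_1,O_3\}O_2$.

We write $\zeta_u=(1+v\tau+v|u|)^d$. Gaussian moments give $\int g(u)\,\zeta_u^j\,du\le C\zeta^j$ for $j=1,2$. From here on, sums over coupled sites run over $\Lambda$.

### D. Response of a Gibbs state to loss

Define

$$Q_x=\iint_{u'<u}du\,du'\,\bar f(u')f(u)\,a_x^\dagger(u')a_x(u),\qquad\mathcal D\sigma=\sum_x\big(F_x\sigma F_x^\dagger-Q_x^\dagger\sigma-\sigma Q_x\big).$$

Since $Q_x+Q_x^\dagger=F_x^\dagger F_x$, we can write $Q_x=\frac12F_x^\dagger F_x+i\Xi_x$ with $\Xi_x$ Hermitian. With $\Xi=\sum_x\Xi_x$,

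$$\mathcal D\sigma=\sum_x\Big(F_x\sigma F_x^\dagger-\tfrac12\{F_x^\dagger F_x,\sigma\}\Big)+i[\Xi,\sigma].$$

This is a Lindblad generator, so $e^{s\mathcal D}$ contracts the trace norm for $s\ge0$. We show that

$$\|\mathcal D\rho\|_1\le C\sqrt{\zeta(1+\beta+B)\,n}.\tag{D1}$$

**Dissipative part.** Extending the Gaussian to all times changes each $F_x$ by at most $e^{-T^2/2\tau^2}\le n^{-1/2}$ in norm. This changes the dissipative part by at most $4\sqrt n$ in trace norm. We may therefore use the untruncated pulse for this part.

Shifting the integration contour, which is allowed because the system is finite, gives

$$\rho F_x^\dagger\rho^{-1}=\int du\,g(u)e^{-i\omega_0u}a_x^\dagger(u+i\beta)=\int du\,g(u-i\beta)\,e^{-i\omega_0(u-i\beta)}\,a_x^\dagger(u).\tag{D2}$$

The last weight has modulus $Bg(u)$, and the operator now involves only real times. Set

$$A_x=F_x\,\rho F_x^\dagger\rho^{-1}-F_x^\dagger F_x,\qquad A=\sum_xA_x.$$

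Then $A_x\rho=F_x\rho F_x^\dagger-F_x^\dagger F_x\rho$, and the dissipative part equals $\frac12(A\rho+\rho A^\dagger)$. By the Cauchy–Schwarz inequality, its trace norm is at most $(\operatorname{tr}[A^\dagger A\rho])^{1/2}$.

Cyclicity of the trace gives the central identity

$$\operatorname{tr}[A_y^\dagger A_x\rho]=\operatorname{tr}\big(\rho\,[F_x^\dagger,A_y^\dagger]\,F_x\big).\tag{D3}$$

The operator $A_y$ is a sum of two products of two odd operators. Equations (C2) and (D2) therefore imply

$$\|[F_x^\dagger,A_y^\dagger]\|\le C(1+B)\iint du\,du'\,g(u)g(u')\,\lambda_{xy}(u-u').$$

Using $\|F_x\|\le1$ and summing with Eq. (C3), we obtain $\operatorname{tr}[A^\dagger A\rho]\le C(1+B)\zeta n$.

**Hamiltonian part.** Let $p_j$ be the eigenvalues of $\rho$. We use $(\sqrt p-\sqrt q)^2\le\frac14(p-q)\ln(p/q)$, which is equivalent to $\tanh z\le z$ for $z\ge0$. In the energy eigenbasis,

$$\|[\Xi,\rho]\|_1^2\le4\|[\Xi,\rho^{1/2}]\|_2^2\le\sum_{j,j'}|\Xi_{jj'}|^2(p_j-p_{j'})\ln\frac{p_j}{p_{j'}}=\beta\operatorname{tr}\big(\rho\,[\Xi,[K,\Xi]]\big).$$

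Both $\Xi_x$ and $[K,\Xi_x]$ are double time integrals of products of two operators covered by Eq. (C2), with weights bounded by $g(u)g(u')$. Hence

$$\sum_{x,y}\|[\Xi_x,[K,\Xi_y]]\|\le C\zeta n.$$

Adding the two parts proves Eq. (D1).

### E. Finite pulse amplitude

Equation (D1) controls only the order $\theta^2$. We now bound the full evolution.

**Input–output relations.** Let $U(u,u')$ be the propagator of $\theta V(u)$, where

$$V(u)=\sum_xV_x(u),\qquad V_x(u)=f(u)b_x^\dagger a_x(u)+\text{h.c.}$$

With $U=U(T,-T)$, we have $\Omega=U(\rho\otimes|0\rangle\langle0|)U^\dagger$. In this appendix, $\langle O\rangle=\operatorname{tr}[\Omega O]$. Define

$$\tilde a_x(u)=U(T,u)\,a_x(u)\,U(T,u)^\dagger,\qquad\tilde b_x(u)=U(T,u)\,b_x\,U(T,u)^\dagger,$$

and $\alpha_x(u)=f(u)\tilde a_x(u)$. Let $\tilde F_x$ and $\tilde Q_x$ be $F_x$ and $Q_x$ with $a$ replaced by $\tilde a$.

Since $[V(u),b_x]=-f(u)a_x(u)$, we have $\partial_u\tilde b_x=-i\theta\alpha_x$. The boundary conditions are $\tilde b_x(T)=b_x$ and $\tilde b_x(-T)\Omega=0$. Therefore

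$$\tilde b_x(u)=b_x+i\theta\int_u^T\alpha_x,\qquad\tilde b_x(u)\,\Omega=-i\theta\int_{-T}^u\alpha_x\,\Omega,\qquad b_x\Omega=-i\theta\tilde F_x\Omega.\tag{E1}$$

In particular, $\|b_x\Omega^{1/2}\|_2\le\theta$.

**Exact derivative.** Duhamel's formula gives $\partial_\theta\Omega=-i[W,\Omega]$, where

$$W=\sum_x\int du\,\big[\tilde b_x^\dagger(u)\alpha_x(u)+\alpha_x^\dagger(u)\tilde b_x(u)\big].$$

Let $X$ be an even Hermitian system operator with $\|X\|\le1$. It commutes with $b_x$, so Eq. (E1) yields

$$\int du\,\langle\tilde b_x^\dagger\alpha_xX\rangle=i\theta\langle\tilde Q_xX\rangle,$$

$$\int du\,\langle\alpha_x^\dagger\tilde b_xX\rangle=-i\theta\langle\tilde F_x^\dagger X\tilde F_x\rangle+i\theta\langle\tilde Q_xX\rangle.$$

Now use $\partial_\theta\langle X\rangle=2\operatorname{Re}\big(i\langle WX\rangle\big)$ and set $s=\theta^2$. This gives

$$\partial_s\langle X\rangle=\sum_x\big\langle\tilde F_x^\dagger X\tilde F_x-\tilde Q_xX-X\tilde Q_x^\dagger\big\rangle.\tag{E2}$$

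Without the tildes, the right-hand side would be $\operatorname{tr}[X\,\mathcal D\rho_\theta]$.

**Removing the tildes.** The difference $\Delta_x(u)=\tilde a_x(u)-a_x(u)$ is

$$\Delta_x(u)=-i\theta\int_u^Tdu'\,U(T,u')\,[V(u'),a_x(u)]\,U(T,u')^\dagger.\tag{E3}$$

The commutator equals $\sum_yE_{xy}$, with

$$E_{xy}=f(u')\,b_y^\dagger\{a_y(u'),a_x(u)\}-\bar f(u')\,b_y\{a_y^\dagger(u'),a_x(u)\}.$$

Equations (C2) and (C3) give $\|\Delta_x(u)\|\le C\theta\zeta_u$.

Applying the expansion (E3) once more gives $\Delta_x=\theta\xi_x+\mathcal R_x$, where $\xi_x=-i\int_u^Tdu'\sum_yE_{xy}$ and

$$\|\mathcal R_x\|\le\theta^2\iint du'\,du''\sum_{y,z}\|[V_z(u''),E_{xy}]\|.$$

Each commutator can be bounded either by the norm of $E_{xy}$ or by expanding it in anticommutators of single factors. Thus

$$\|[V_z(u''),E_{xy}]\|\le Cg(u')g(u'')\min\big\{\lambda_{xy}(u-u'),\ \lambda_{xz}(u-u'')+\lambda_{yz}(u'-u'')\big\}.$$

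The anticommutator of the auxiliary modes is included because $\delta_{yz}\le\lambda_{yz}$. Bounding the minimum by the geometric mean and applying Eq. (C3) twice gives $\|\mathcal R_x\|\le C\theta^2\zeta_u^2$.

Let $O$ and $O'$ be system operators of definite parity and norm at most one. In $\langle O\xi_xO'\rangle$, move each $b_y$ to the far right and each $b_y^\dagger$ to the far left. This changes only signs. There the operator acts on $\Omega$ and contributes a factor of at most $\theta$, by Eq. (E1). Hence $|\langle O\xi_xO'\rangle|\le C\theta\zeta_u$, and

$$|\langle O\,\Delta_x(u)\,O'\rangle|\le C\theta^2\zeta_u^2.\tag{E4}$$

Insert $\tilde a=a+\Delta$ into Eq. (E2). Terms with one $\Delta$ are bounded by Eq. (E4) or its complex conjugate. Terms with two are bounded by $C\theta^2\zeta_u\zeta_{u'}$. Integrating over times and summing over sites gives

$$\|\partial_s\rho_\theta-\mathcal D\rho_\theta\|_1\le C\zeta^2s\,n.\tag{E5}$$

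Testing with even Hermitian $X$ suffices here, because the operator inside the norm is even and Hermitian.

**Proof of Result 2.** The difference $\rho_\theta-\rho$ vanishes at $s=0$ and obeys

$$\partial_s(\rho_\theta-\rho)=\mathcal D(\rho_\theta-\rho)+\mathcal D\rho+(\partial_s\rho_\theta-\mathcal D\rho_\theta).$$

Contractivity of $e^{s\mathcal D}$, together with Eqs. (D1) and (E5), gives

$$\|\rho_\theta-\rho\|_1\le s\|\mathcal D\rho\|_1+C\zeta^2s^2n\le C(\epsilon+\epsilon^2),\qquad\epsilon=\kappa\theta^2\sqrt n.$$

This proves Eq. (8) for $\epsilon\le1$. For $\epsilon>1$ it follows from $\|\rho_\theta-\rho\|_1\le2$.

Finally, Eq. (E1) gives

$$\frac i\theta\langle Yb(\chi)\rangle=\operatorname{tr}[\rho_\theta YF(\chi)]+\sum_x\bar\chi_x\int du\,f(u)\,\langle Y\Delta_x(u)\rangle.$$

In the first term, $\|YF(\chi)\|\le1$, so Eq. (8) applies. The second term is at most $C\zeta^2\theta^2\sqrt n$, by Eq. (E4) and $\sum_x|\chi_x|\le\sqrt n$. This proves Eq. (9).

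### F. Shot noise, early times and finite momentum resolution

**Shot noise.** For a pulse on all sites,

$$b_kU=Ub_k-i\theta\int du\,f(u)\,U(T,u)\,a_k(u)\,U(u,-T).$$

The first term annihilates the initial auxiliary vacuum. Applying a second annihilation operator $b_{k'}$ and commuting it through in the same way produces one more insertion, integrated over all times. Since $\int|f|\le1$,

$$\langle\hat n_k^b\rangle\le\theta^2,\qquad\langle\hat n_k^b\hat n_{k'}^b\rangle\le\theta^4\quad(k\ne k').$$

For an instantaneous pulse, and thus also for $c$, the same bounds follow directly from the beam-splitter relation.

Let $w_k\ge0$ and $\sum_kw_k=1$. We have $|Z_k|\le(n_{k+}+n_{k-})/\theta^2$ and $\hat n_{k+}+\hat n_{k-}=\hat n_k^b+\hat n_k^c$. Therefore

$$\mathbb E\Big|\sum_kw_kZ_k\Big|^2\le4\Big(1+\theta^{-2}\sum_kw_k^2\Big).\tag{F1}$$

For a single momentum this is at most $8/\theta^2$. Together with Eqs. (2) and (9), it proves Corollary 1 for $t\ge T$. Negative times follow from $G_f(k,-t)=\overline{G_f(k,t)}$.

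**Early times.** Use an instantaneous first pulse $P=e^{-i\vartheta V_0}$, where $\sin\vartheta=\theta$ and $V_0=\sum_x(b_x^\dagger a_x+\text{h.c.})$. With $Y=a^\dagger(\chi,t)$, the signal is

$$\frac i\theta\langle Yb(\chi)\rangle=\operatorname{tr}\big[(\rho\otimes|0\rangle\langle0|)\,P^\dagger YP\,a(\chi)\big].$$

Expand $P^\dagger YP$ in $\vartheta$. The first-order term is linear in the auxiliary operators and has zero vacuum expectation value. The bias is therefore at most $\frac12\vartheta^2\|[V_0,[V_0,Y]]\|$.

By Eq. (C1), $a_x^\dagger(t)=\sum_{j\ge0}o_{x,j}$. Here $o_{x,j}$ is odd, has norm at most $Ce^{-j}$, and is supported within distance $r_j=\lceil v|t|\rceil+j$ of $x$. Since $V_0$ is on-site, $O_{x,j}=[V_0,[V_0,o_{x,j}]]$ is odd and lies in the same ball. Its norm is at most $C(1+r_j)^{2d}e^{-j}$.

For $O_j=\sum_x\chi_xO_{x,j}$, only overlapping balls contribute to the anticommutator, so

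$$\|O_j\|^2\le\|\{O_j,O_j^\dagger\}\|\le C(1+r_j)^d\max_x\|O_{x,j}\|^2.$$

Summing over $j$ bounds the bias by $C\theta^2(1+v|t|)^{5d/2}$.

To estimate $G_f(k,t)$ for $|t|<T$, draw $u$ from the density $g$ and record zero if $|u|>T$. Otherwise, measure $G(k,t-u)$ with instantaneous pulses, using complex conjugation if $t-u<0$, and multiply by $e^{i\omega_0u}$. Equation (F1) still holds. For $T=\tau\sqrt{\ln n}$, the bias is at most

$$C\theta^2(1+2vT)^{5d/2}\le C\theta^2\zeta^{5/2}(1+\ln n)^{5d/4}\le C\kappa\theta^2\sqrt n.$$

This completes the proof of Corollary 1.

**Finite momentum resolution.** Let $\chi_z$ be the translates of the packet in Corollary 2. Then

$$\sum_kw_k\,a_k^\dagger b_k=\frac1N\sum_za^\dagger(\chi_z)\,b(\chi_z),$$

and the same identity holds for the target $\sum_kw_kG_f$. Set $n=R^d$ and $\theta^2=\delta/(C\kappa\sqrt n)$.

Suppose $R<L$ and $t\ge T$. For each $z$, restrict the pulse to a cube of side $R$ around $\chi_z$, keeping $K$ unchanged. By Eq. (C1), this changes the normalized signal by at most

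$$C\,\ell^d\,\theta^{-1}\,e^{v(t+T)-(R-\ell)/2}.$$

The stated choice of $R$, with a sufficiently large constant, ensures $(R-\ell)/2\ge v(t_{\max}+T)+\ln(\ell^d/\theta^3)$. Indeed, $T$ and the logarithm grow at most logarithmically with $R$. The change is then at most $C\theta^2$. If $R=L$, no restriction is needed.

Equation (9) now bounds the bias by $\delta/2$, and early times are treated as above. Since $\sum_kw_k^2\le\max_kw_k\le\ell^d/N$, Eq. (F1) gives Eq. (11).

### G. Lower bounds

Draw $\sigma\in\{0,1\}^N$ uniformly and set

$$\mathcal U_\sigma=\exp\Big(i\pi\,\Pi\sum_k\sigma_k\hat n_k\Big),$$

where $\Pi$ projects onto atom numbers $N_a\ge N_*$. We take $N_*=N/2-2\sqrt N$ for $\rho\propto\mathbb 1$, and $N_*=N-1$ for the filled band. Both states are mixtures of momentum Fock states $|S\rangle$, labeled by the set $S$ of occupied modes.

**Information required.** For the filled band, $G(k)=(-1)^{\sigma_k}$.

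For $\rho\propto\mathbb 1$, a set $S$ containing $k$ contributes $(-1)^{\sigma_k}$ if $|S|-1\ge N_*$, and contributes $\pm1$ otherwise. Given $k\in S$, the number $|S|-1$ is binomial with mean $(N-1)/2$ and variance at most $N/4$. By Chebyshev's inequality, the second case has probability at most $1/9$. Hence

$$(-1)^{\sigma_k}G(k)\ge\tfrac12\big(\tfrac89-\tfrac19\big)>\tfrac13.$$

For both states, an estimate with accuracy $1/6$ thus determines each $\sigma_k$ with error probability at most $1/4$. By Fano's inequality [19], the data must contain at least $N[1-h_2(1/4)]>0.18N$ bits about $\sigma$, where $h_2$ is the binary entropy.

**Information per run.** Reveal $S$ to the experimenter, which can only help. After the beam splitters, the state has the form

$$\sum_{S'\subseteq S}|S\setminus S'\rangle\,|\eta_{S'}\rangle,$$

where the unnormalized auxiliary states $|\eta_{S'}\rangle$ are fixed by the settings.

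The unitary $\mathcal U_\sigma$ multiplies each term by a sign. This sign is $+1$ whenever $|S'|>m_S$, where $m_S=\max\{|S|-N_*,0\}$. There are at most $(N+1)^{m_S}$ other terms. As $\sigma$ varies, the final state therefore stays in a subspace of dimension at most $2(N+1)^{m_S}$.

By Holevo's bound [20], any measurement yields at most $1+m_S\log_2(N+1)$ bits. This also holds conditioned on all earlier runs, because $S$ is independent of $\sigma$ and of those runs. The chain rule for mutual information then gives

$$0.18N\le M\big[1+\mathbb E\,m_S\,\log_2(N+1)\big].$$

For $\rho\propto\mathbb 1$, we have $\mathbb E\,m_S\le2\sqrt N+\mathbb E\big||S|-N/2\big|\le\frac52\sqrt N$. For the filled band, $m_S=1$. This proves Eq. (12).
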